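# A well-posed Cauchy problem for Chern-Simons gravity in 4D space-times from the torsion of a geometrodynamical four-form

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamical four-form $\tilde w$ gives space-time both a torsion and a gravitational Chern-Simons (CS) term. Das Gupta, who proposed this theory, studied its dynamics with the torsion switched off and obtained weak, monochromatic gravitational waves. Here the torsion is retained and the full nonlinear equations are treated. We compute their characteristic determinant on an arbitrary background on which the scalar $\chi$ associated with $\tilde w$ has a timelike gradient. The two tensor polarizations have null characteristics, while the torsion moves the scalar mode off the light cone.

Using this separation, we prove local existence, geometric uniqueness and continuous dependence for smooth data on a closed level surface of $\chi$, under explicit pointwise conditions and a non-resonance condition. No symmetry, expansion in the coupling or regularizing term is used. If the kinetic term has the standard sign, the admissible data form a non-empty open set for all non-zero values of the torsion and CS couplings.

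*Keywords*: Torsion, Chern-Simons gravity, Dynamical four-form, Cauchy problem, Gravitational waves

## 1. Introduction

Minkowski space-time carries two tensors that proper Lorentz transformations leave unchanged, the metric and the Levi-Civita tensor. General relativity makes the first dynamical. Das Gupta [1] does the same for the second, and shows that the resulting four-form $\tilde w$ produces a torsion, of strength $a_T$, and a CS term of the Jackiw-Pi type [2], of strength H. For $a_T=0$ he finds monochromatic solutions of the weak-field equations, and leaves open the construction of realistic, superposed waves. This leads to a more basic question: do initial data determine a solution at all?

For $a_T=0$ the theory is dynamical CS gravity [3], whose equations are of third order. Delsate, Hilditch and Witek [4] gave evidence that its Cauchy problem is ill posed. Crisostomi, Noui, Charmousis and Langlois [5] observed that its extra degrees of freedom disappear when the scalar is used as the time, though such a count does not give well-posedness. Kobayashi [6] has recently found, in geometric optics, a high-frequency instability in which the Weyl curvature mixes the scalar and tensor modes.

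Existing evolution schemes therefore alter the problem. They expand in the coupling [7], modify the equations at short distances [8], or add regularizing higher derivatives through perturbative field redefinitions [9, 10]. The theorem of Kovács and Reall [11] leaves the equations intact, but requires them to be of second order. We know of no well-posedness theorem, without symmetry, for unmodified equations containing the four-dimensional gravitational CS term of the metric.

In the present article we prove such a theorem. Sections 2 and 3 derive the equations for $a_T\neq0$, and Section 4 finds their characteristics. Section 5 proves well-posedness, and Section 6 shows that its hypotheses can be met.

Several tools are borrowed. We use the time function of [5], an elliptic-hyperbolic reduction in the spirit of Andersson and Moncrief [12], the addition of a constraint to the evolution equations as discussed by Frittelli [13], Alinhac's good unknown [14], and the standard symmetrizer method [15]. Giving unphysical modes a speed of their own is an idea of [11]. Here it is the two physical cones that have to be separated, and the torsion does this.

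## 2. The four-form, its torsion and the Pontryagin form

We take $\hbar=c=1$ and the signature $(-+++)$. The signs of $a_T$ and H depend on conventions, and will not matter. Let $\tilde V$ be the metric volume form, with components $\varepsilon_{\mu\nu\alpha\beta}$, and write $\tilde w=\chi\tilde V$ with $\chi>0$. The connection of [1] is

$$\bar\Gamma^\mu_{\alpha\beta}=\Gamma^\mu_{\alpha\beta}-a_T\,g^{\mu\nu}\chi^{;\gamma}w_{\nu\gamma\alpha\beta}.\tag{2.1}$$

In an orthonormal coframe $e^a$, with $\varepsilon_{0123}=1$, it differs from the Levi-Civita connection by the one-form

$$\kappa_{ab}=-\varepsilon_{abcd}S^ce^d,\qquad S=a_T\,\chi\,d\chi .\tag{2.2}$$

By total antisymmetry only the term quadratic in $\kappa$ changes the curvature scalar, and $\bar R=R+6S^aS_a$. The curvature two-forms obey the transgression formula

$$\mathrm{tr}\,\bar{\mathcal R}\wedge\bar{\mathcal R}-\mathrm{tr}\,\mathcal R\wedge\mathcal R=d\mathcal T,\qquad \mathcal T=\mathrm{tr}\big(2\kappa\wedge\mathcal R+\kappa\wedge D\kappa+\tfrac23\kappa\wedge\kappa\wedge\kappa\big).\tag{2.3}$$

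Such decompositions are familiar from the chiral anomaly [16]. We need $f\wedge\mathcal T$ for a one-form $f$, and take the three terms in turn.

With $G_{ab}$ the Einstein tensor, the first term gives

$$-\varepsilon_{abcd}\,\varepsilon^{mdpq}S^cf_mR^{ab}{}_{pq}\,\tilde V=-4G^{ab}f_aS_b\,\tilde V .$$

The second is a multiple of $f\wedge S\wedge dS$, and vanishes since $dS=0$. For the third, take $S^a=s\delta^a_0$. Then $\kappa_{ij}=-s\epsilon_{ijk}e^k$ and $\mathrm{tr}\,\kappa^3=-6s^3e^1\wedge e^2\wedge e^3$, so the contribution is $4(S^aS_a)(S^bf_b)\tilde V$. Being polynomial in $S$, this identity holds for every $S$. Hence,

$$f\wedge\mathcal T=-4\big[G^{ab}f_aS_b-(S^aS_a)(S^bf_b)\big]\tilde V.\tag{2.4}$$

## 3. Action, Field Equations and the level surfaces of the four-form

### 3.1 Dynamical equations

We take the vacuum action of [1], eqs.(3.5) and (3.14) there, and restore the torsion by using $\bar\Gamma$ in both curvature terms:

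$$\mathcal A=\int\Big[\frac{m_{Pl}^2}{16\pi}\bar R-a_1\frac{X}{\chi}+a_2\chi\Big]\tilde V+\mathrm H\int\ln\chi\;\mathrm{tr}\,\bar{\mathcal R}\wedge\bar{\mathcal R},\qquad X=\chi^{;\mu}\chi_{;\mu}.\tag{3.1}$$

Varying $(g,\tilde w)$ is equivalent to varying $(g,\chi)$. We integrate by parts, use eq.(2.4) with $f=d\ln\chi$, and drop the overall factor $m_{Pl}^2/16\pi$. The result is

$$\mathcal A=\int\big[R+\eta\,G^{\mu\nu}\chi_{;\mu}\chi_{;\nu}+P(\chi,X)\big]\tilde V+\ell\int\ln\chi\;\mathrm{tr}\,\mathcal R\wedge\mathcal R,\tag{3.2}$$

where

$$\begin{gathered}\ell=\frac{16\pi\mathrm H}{m_{Pl}^2},\qquad \eta=4\ell a_T,\qquad P=-ZX-U-\varsigma X^2,\\ Z=\frac{Z_0}{\chi}-6a_T^2\chi^2,\qquad Z_0=\frac{16\pi a_1}{m_{Pl}^2},\qquad U=-\frac{16\pi a_2\chi}{m_{Pl}^2},\qquad \varsigma=\eta a_T^2\chi^2.\end{gathered}\tag{3.3}$$

We assume $\ell\ne0$ throughout. Write $\delta\mathcal A=\int(\mathcal E^{\mu\nu}\delta g_{\mu\nu}+\mathcal E_\chi\delta\chi)\tilde V$. The first integral in eq.(3.2) is of Horndeski type [17], and has second-order equations. The second gives the Cotton tensor of [2]. Therefore,

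$$\mathcal E^{\mu\nu}=c_0\,\frac{\ell}{\chi}\,\chi_{;\alpha}\,\varepsilon^{\alpha\beta\gamma(\mu}\nabla_\beta R^{\nu)}{}_\gamma+\dots,\tag{3.4}$$

$$\mathcal E_\chi=-2\eta\,G^{\mu\nu}\chi_{;\mu\nu}-2(P_X\chi^{;\mu})_{;\mu}+P_\chi-\frac{8\ell}{\chi}E_{ij}B^{ij}.\tag{3.5}$$

Here $c_0$ is a non-zero number, and the dots are algebraic in $g$, $\chi$, $\nabla\chi$, $\nabla\nabla\chi$ and the Riemann tensor. The tensors $E_{ij}$ and $B_{ij}$ are the electric and magnetic parts of the Weyl tensor, with $\mathrm{tr}\,\mathcal R\wedge\mathcal R=-8E_{ij}B^{ij}\tilde V$.

### 3.2 The four-form as a clock

Suppose that $d\chi$ is timelike, and put $t=\chi$. The slices have metric $\gamma_{ij}$, derivative $D_i$, lapse $N$, shift $\beta_i=g_{0i}$, and unit normal $n$ pointing towards increasing $t$. We set

$$\mathsf k_{ij}=NK_{ij}=\tfrac12\dot\gamma_{ij}-D_{(i}\beta_{j)},\qquad \Pi=\frac1N,\qquad \varpi=\frac{\eta\Pi^2}{2},\qquad\lambda=-\frac{2\ell}{t}.$$

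Then $X=-\Pi^2$, $\chi_{;ij}=-\Pi K_{ij}$ and $B^{ij}=(\mathrm{curl}\,K)^{ij}\equiv\epsilon^{kl(i}D_kK_l{}^{j)}$.

The last term of eq.(3.2) equals $-\ell\int t^{-1}dt\wedge \mathrm{CS}(\Gamma)$, so only the pull-back of the CS three-form to a slice enters. That pull-back is $\mathrm{CS}(\gamma)+2K_i\wedge DK^i$, where $K_i=K_{ij}e^j$. Using the Gauss equation for the remaining terms, we obtain $\mathcal A=\int L\,dt$ up to boundary terms, with

$$L=\int\Big\{N\big[(1-\varpi)(K_{ij}K^{ij}-K^2)+(1+\varpi)R_\gamma+P\big]+\lambda K_{ij}B^{ij}\Big\}\sqrt\gamma\,d^3x+\frac\lambda2\int\mathrm{CS}(\gamma).\tag{3.6}$$

Thus $L$ is a functional of $(t,\gamma,\mathsf k,N)$, with no further time derivatives. The momentum is

$$\pi^{ij}=\frac{\delta L}{\delta\mathsf k_{ij}}=2\sqrt\gamma\,\big[(1-\varpi)(K^{ij}-K\gamma^{ij})+\lambda\Pi B^{ij}\big].\tag{3.7}$$

Decompose $\mathcal E^{\mu\nu}=\rho\,n^\mu n^\nu+2n^{(\mu}m^{\nu)}+\mathcal S^{\mu\nu}$, with $m$ and $\mathcal S$ spatial. The equations $\rho=0$ and $m_i=0$ are the constraints $\delta L/\delta N=0$ and $D_j\pi^{ij}=0$.

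General covariance gives the identity $2\nabla_\mu\mathcal E^{\mu\nu}=\mathcal E_\chi\chi^{;\nu}$. With $\mathrm a_i=D_i\ln N$, its projections are

$$\begin{aligned}\mathcal L_n\rho+D^im_i&=-K\rho-2\mathrm a^im_i-K_{ij}\mathcal S^{ij}-\tfrac12\Pi\,\mathcal E_\chi,\\ \mathcal L_nm_i+D^j\mathcal S_{ij}&=-Km_i-\rho\,\mathrm a_i-\mathcal S_{ij}\mathrm a^j.\end{aligned}\tag{3.8}$$

Two properties of these equations will be needed. The first concerns the accelerations $(\dot{\mathsf k},\dot N)$. Let

$$\mathbb H:(\delta\mathsf k,\delta N)\mapsto\Big(\delta\pi,\ \delta\frac{\delta L}{\delta N}\Big)\tag{3.9}$$

be the Hessian of $L$ at fixed $t$ and $\gamma$. The accelerations enter $\mathcal S^{ij}$ only through $\dot\pi^{ij}$. By eq.(3.8), they enter $\mathcal E_\chi$ only through $\dot\rho$ and $\mathcal S^{ij}$. Hence $(\mathcal S,\mathcal E_\chi)$ is affine in $(\dot{\mathsf k},\dot N)$, and its linear part is $\mathbb H$ followed by an invertible triangular matrix.

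The second concerns the third derivatives. Since $\chi_{;\alpha}$ is normal to the slices, eq.(3.4) gives, for a nowhere vanishing function $f(t,N)$,

$$\mathcal S^{ij}=f\,\epsilon^{kl(i}\gamma^{j)m}\,\partial_kR_{lm}+\dots,\tag{3.10}$$

where $R_{lm}$ are components of the space-time Ricci tensor. The third-order part of $m^i$ is a multiple of $\epsilon^{ikl}\partial_k(R_{l\mu}n^\mu)$, and $\rho$ has none. The term displayed in eq.(3.10) is trace-free, and the highest derivatives cancel in its double divergence. Therefore **$\rho$, $\mathrm{tr}\,\mathcal S=\gamma_{ij}\mathcal S^{ij}$ and $\mathcal E_\chi$ are of second order, while $D_iD_j\mathcal S^{ij}$ is only of fourth order.**

## 4. Propagation of short gravitational waves on an arbitrary background

For a constant $v>1$, to be fixed later, put

$$\tilde{\mathcal S}^{ij}=\mathcal S^{ij}-v^2\rho\,\gamma^{ij}.\tag{4.1}$$

This only adds a constraint to the evolution equations.

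Consider any pair $(g,\chi)$ with $d\chi$ timelike, not necessarily a solution, and a perturbation $(h_{\mu\nu},\delta\chi)$. Let $\sigma_r$ denote the part of a linearized expression with $r$ derivatives, after the replacement $\partial_\mu\to i\zeta_\mu$. In this section we use an orthonormal frame with $e_0=n$, and write $\zeta_\mu=(\Omega,\xi_i)$ and $k=|\xi|\ne0$. The system to be studied is

$$\sigma_3(\tilde{\mathcal S}^{ij})=0,\qquad\sigma_4(D_iD_j\tilde{\mathcal S}^{ij})=0,\qquad\sigma_2(\mathrm{tr}\,\tilde{\mathcal S})=0,\qquad\sigma_2(\mathcal E_\chi)=0.\tag{4.2}$$

By covariance these symbols vanish on the pure gauge amplitudes $h_{\mu\nu}=\zeta_{(\mu}Y_{\nu)}$. Modulo such amplitudes, $h$ has the unique form

$$h_{00}=-2\Phi,\qquad h_{0i}=V_i,\qquad h_{ij}=-2\Psi\delta_{ij}+\tau_{ij},\tag{4.3}$$

with $V$ transverse, and $\tau$ transverse and trace-free. This holds for every complex $\Omega$, and the reduction is polynomial in $\Omega$: one first finds $Y_i$ from $h_{ij}$, and then $Y_0$ from $h_{0i}$.

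### 4.1 Tensor and vector modes

Up to multiples of $\delta_{ij}$ and $\xi_i\xi_j$,

$$\sigma_2(R_{ij})=\tfrac12(k^2-\Omega^2)\tau_{ij}+\Omega\,\xi_{(i}V_{j)} .$$

The symbol of curl annihilates $\delta_{ij}$ and $\xi_i\xi_j$. It has the eigenvalues $\pm k$ on the tensors $\tau_{ij}$, and $\pm k/2$ on the tensors $\xi_{(i}V_{j)}$. By eq.(3.10), the first of eqs.(4.2) thus consists of the four equations

$$(\Omega^2-k^2)\,\tau_{ij}=0,\qquad \Omega\,V_i=0.\tag{4.4}$$

So eq.(4.2) is a block-triangular system of seven equations for the seven amplitudes $(\tau,V,\Phi,\Psi,\delta\chi)$. To find its determinant, we may set $\tau=V=0$ in the last three equations.

### 4.2 Scalar modes

When $\tau=V=0$, the symbol $\sigma_2(R_{0i})$ is parallel to $\xi_i$, so that all of $\sigma_3(\mathcal E^{\mu\nu})$ vanishes.

Take the divergence of the second of eqs.(3.8) and subtract $\mathcal L_n$ of the first. This expresses $D_iD_j\mathcal S^{ij}-\mathcal L_n^2\rho$ linearly in $\mathcal E^{\mu\nu}$, $\mathcal E_\chi$ and their first derivatives, with coefficients of order at most three. Its fourth-order symbol therefore vanishes when $\tau=V=0$, and

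$$\sigma_4(D_iD_j\tilde{\mathcal S}^{ij})=(v^2k^2-\Omega^2)\,\sigma_2(\rho).\tag{4.5}$$

It remains to compute the symbols of $-2\rho$, $-2\,\mathrm{tr}\,\mathcal S$ and $\mathcal E_\chi$. These are the variational derivatives of $\mathcal A$ along $\Phi$, $\Psi$ and $\delta\chi$. As the second variation is symmetric, the three symbols form the gradient of a quadratic form $\mathcal Q$.

The part of $\mathcal Q$ without $\delta\chi$ is read off from eq.(3.6). The CS terms do not contribute to it. Indeed, under $N\to e^\Phi N$, $\gamma\to e^{-2\Psi}\gamma$ at fixed $\beta^i$, the density $\sqrt\gamma\,K_{ij}B^{ij}$ is merely multiplied by $e^{-2(\Phi+\Psi)}$, and $\int\mathrm{CS}(\gamma)$ is unchanged.

The rest of $\mathcal Q$ follows from eq.(3.5) and the standard symbols

$$\delta G_{00}=-2k^2\Psi,\qquad \delta G_{0i}=-2\Omega\xi_i\Psi,\qquad \delta G_{ij}=-2\Omega^2\Psi\delta_{ij}-(k^2\delta_{ij}-\xi_i\xi_j)(\Phi-\Psi),$$

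$$\delta E_{ij}=-\tfrac12\big(\xi_i\xi_j-\tfrac13k^2\delta_{ij}\big)(\Phi+\Psi),\qquad\delta B_{ij}=0 .$$

One finds

$$\mathcal Q=\mathsf e\,\Psi^2-4(1-\varpi)k^2\Phi\Psi+\big[(\mathsf a+\mathsf b)\Phi+(\mathsf r-\mathsf a+\mathsf b)\Psi\big]\delta\chi+\mathsf c\,\delta\chi^2,\tag{4.6}$$

where

$$\begin{aligned}\mathsf a&=2\eta\,\chi_{;ij}(k^2\delta_{ij}-\xi_i\xi_j),&\mathsf b&=4\ell B^{ij}\xi_i\xi_j/\chi,\\ \mathsf r&=4\eta\,(k^2\chi_{;00}-2\Omega\,\xi_i\chi_{;0i}+\Omega^2\chi_{;ii}),&\mathsf e&=2(1+\varpi)k^2-6(1-\varpi)\Omega^2,\\ \mathsf c&=(P_Xg^{\mu\nu}+2P_{XX}\chi^{;\mu}\chi^{;\nu}+\eta G^{\mu\nu})\zeta_\mu\zeta_\nu .\end{aligned}$$

For $\varpi\ne1$, the determinant of $\mathcal Q$ is $-4(1-\varpi)^2k^4\mathcal D$, with

$$\mathcal D(\Omega,\xi)=\mathsf c+\vartheta\,(\mathsf r-\mathsf a+\mathsf b)+\vartheta^2\mathsf e,\qquad\vartheta=\frac{\mathsf a+\mathsf b}{4(1-\varpi)k^2}.\tag{4.7}$$

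This is a real polynomial of degree at most two in $\Omega$. The coefficient of $\Omega^2$ is

$$\mathcal D_2=-P_X+2\Pi^2P_{XX}+\eta G_{00}-4\eta\Pi K\vartheta-6(1-\varpi)\vartheta^2,\tag{4.8}$$

and contains no accelerations. Combining eqs.(4.4)-(4.7), the determinant of the system (4.2) is

$$\Omega^2\,(\Omega^2-k^2)^2\,(\Omega^2-v^2k^2)\,\mathcal D(\Omega,\xi),\tag{4.9}$$

up to a non-zero factor independent of $\Omega$. At each of the double roots $\Omega=0,\pm k$, two of the rows (4.4) vanish, so the kernel has dimension at least two.

Thus the tensor polarizations have null characteristics on every such background. Their phase and group speeds equal $c$ in the short-wave limit. The scalar mode obeys $\mathcal D=0$.

Without torsion, eq.(4.7) reduces to

$$\mathcal D=(Z-6\vartheta^2)(\Omega^2-k^2)\qquad(a_T=0),\tag{4.10}$$

so the scalar and tensor cones then always coincide. A factor of the form $Z-6\vartheta^2$ also appears in [4].

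## 5. The Cauchy problem

Let $\Sigma$ be a closed, connected, oriented three-manifold, and let $t_0>0$. A *data set* is a smooth triple $(\gamma,K,N)$ on $\Sigma$, with $N>0$, satisfying $\rho=0$ and $m_i=0$ at $\chi=t_0$. Here $1/N$ is the normal derivative of $\chi$. We call the data *admissible* if the following hold.

- **(A1) Non-degeneracy.** At every point and for every $\xi\ne0$, one has $\varpi\neq1$ and $\mathcal D_2\ne0$.
- **(A2) Non-resonance.** The operator $\mathbb H$ of eq.(3.9) is bijective on smooth fields.
- **(A3) Separation.** At every point and for every $\xi\neq0$, the two roots $\Omega$ of $\mathcal D$ are real, distinct, and different from $0$ and $\pm k$.

By (A2), the equations $\mathcal S=0$, $\mathcal E_\chi=0$ determine the accelerations on $\Sigma$. These are used to evaluate $\mathcal D$ in (A3).

**Theorem 1.** *The admissible data are open, in the $C^\infty$ topology, among all data sets. For each admissible data set:*

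*(i) there is a smooth solution of $\mathcal E^{\mu\nu}=0$, $\mathcal E_\chi=0$ on $(t_0-T,t_0+T)\times\Sigma$, for some $T>0$, which has $\chi=t$ and induces the data at $t_0$;*

*(ii) any two smooth solutions inducing the data agree near $\Sigma$, up to a diffeomorphism fixing $\Sigma$;*

*(iii) in the gauge (5.1) below, $T$ is uniform for nearby data, and the solution depends continuously on them in $C^\infty$. For every large integer $s$, the Sobolev norm*

$$\|\gamma\|_s+\|\dot\gamma\|_{s-1}+\|g_{00}\|_{s-1}+\|\beta\|_{s-1}+\|d\beta\|_{s-1}$$

*is bounded on this interval in terms of its initial value.*

The proof occupies Sections 5.1-5.5. From now on, components refer to coordinates $(t,x^i)$.

### 5.1 The reduced equations

Let $\hat\gamma$ be the metric of the given data. It is kept fixed in time, and also when nearby data are considered. The operators $\hat D$, $\hat\Delta$, div, $\Lambda=(1-\hat\Delta)^{1/2}$ and all adjoints refer to $\hat\gamma$. We impose the gauge

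$$\mathrm{div}\,\dot\gamma=\beta.\tag{5.1}$$

This is the equation $\mathsf G\beta=\mathrm{div}(2NK)$, where $\mathsf G\beta=\beta-\mathrm{div}(2D_{(i}\beta_{j)})$. At $\gamma=\hat\gamma$, the operator $\mathsf G$ is elliptic and self-adjoint, with $\mathsf G\geq1$. It is therefore invertible for all nearby $\gamma$, and determines the initial shift.

Write $\beta=d\varphi+b$ with $\mathrm{div}\,b=0$, where $\varphi$ initially has zero mean. Put $p=\dot\gamma$ and $y=g_{00}$. The state $u=(\gamma,\varphi,b,p,y)$ lies in the linear space

$$\mathcal X=\{\mathrm{div}\,b=0,\ \ \mathrm{div}\,p=d\varphi+b\}.$$

We introduce auxiliary unknowns $z=(z_1,z_2,\alpha)$, and evolve $u$ by

$$\dot\gamma=p,\quad\dot\varphi=\tfrac12y+\hat\Delta^{-1}\mathrm{div}\,\alpha,\quad\dot b=\alpha-d\hat\Delta^{-1}\mathrm{div}\,\alpha,\quad\dot p=z_1,\quad\dot y=z_2.\tag{5.2}$$

Here $\hat\Delta^{-1}$ acts on functions of zero mean. In particular, $\dot\beta=\alpha+\frac12dy$. The triple $(t,u,z)$ specifies $g$, $\dot g$ and $\ddot\gamma$ on a slice, and hence also $\mathcal E^{\mu\nu}$ and $\mathcal E_\chi$. We determine $z$ on each slice from

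$$\mathrm{div}\,z_1=\alpha+\tfrac12dy,\qquad\mathcal W\tilde{\mathcal S}=0,\qquad\mathcal E_\chi=0,\tag{5.3}$$

where

$$\mathcal W=1+\mathsf T^*\mathsf T,\qquad\mathsf T\mathcal S=\big(\Lambda^{1/2}(\gamma_{ij}\mathcal S^{ij}),\ \Lambda^{-3/2}\hat D_i\hat D_j\mathcal S^{ij}\big).\tag{5.4}$$

The first of eqs.(5.3) keeps $u$ in $\mathcal X$.

The operator $\mathsf T$ has order $\frac12$. Its symbol is surjective, because $\gamma_{ij}$ and $\xi_i\xi_j$ are independent. So $1+\mathsf T\mathsf T^*$ is elliptic and positive, and $\mathcal W$ has the inverse $1-\mathsf T^*(1+\mathsf T\mathsf T^*)^{-1}\mathsf T$ on smooth fields. Thus $\mathcal W$ does not change the solutions. It raises the two lower-order components of $\tilde{\mathcal S}$ to the order of the other four.

### 5.2 Counting derivatives

Assign weight 0 to $\gamma,\varphi,b$, weight 1 to $p,y,\alpha$, and weight 2 to $z_1,z_2$. An operator of order $r$ adds $r$ to the weight, and a nonlinear function has the largest weight of its arguments. For large $s$, an expression of weight $r$ then lies in $H^{s-r}$, provided each variable does so for its own weight.

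The metric has weight at most one, and the Christoffel symbols at most two. The curvature also has weight two. To see this, write

$$g_{\mu\nu}=q_{\mu\nu}+2\partial_{(\mu}\varphi\,\partial_{\nu)}t,\qquad q_{ij}=\gamma_{ij},\quad q_{0i}=b_i,\quad q_{00}=y-2\dot\varphi=-2\hat\Delta^{-1}\mathrm{div}\,\alpha.\tag{5.5}$$

The term in $\varphi$ is the symmetrized coordinate gradient of $\varphi\,dt$, so it cancels from the second-derivative part of $R_{\mu\nu\alpha\beta}$. What remains of that part is a combination of $\partial_i\partial_j\gamma$, $\partial_i\partial_jb$, $\partial_ip$, $\partial_i\alpha$ and $z_1$.

By Section 3.2, the expressions $\mathcal E_\chi$, $\mathrm{tr}\,\tilde{\mathcal S}$, $\tilde{\mathcal S}$ and $\hat D_i\hat D_j\tilde{\mathcal S}^{ij}$ then have weights 2, 2, 3 and 4. The three equations (5.3) therefore have weights 3, 3 and 2.

Normalize each variable and each equation of weight $r$ by applying $\Lambda^{-r}$. The system becomes

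$$\dot u=\mathsf L(u,z),\qquad\mathcal K(t,u,z)=0.\tag{5.6}$$

Here $\mathsf L$ is a fixed linear pseudodifferential operator of order one. The map $\mathcal K$ is composed of smooth pointwise functions and fixed classical pseudodifferential operators. It is affine in $z$, and is smooth from an open subset of $H^s\times H^s$ to $H^s$ for large $s$. At smooth arguments, its derivatives $\mathcal K_u$ and $\mathcal K_z$ are classical operators of order zero.

### 5.3 Ellipticity and strong hyperbolicity

Fix a point and $\xi\neq0$, and let $\hat\xi^i=\hat\gamma^{ij}\xi_j$. Consider the plane waves

$$(\delta q_{\mu\nu},\delta\varphi)\,e^{i(\omega t+\xi\cdot x)},\qquad\hat\xi^i\delta q_{i\mu}=0,\tag{5.7}$$

which have seven amplitudes. At top weight, and before normalization, they give $\delta\gamma_{ij}=\delta q_{ij}$, $\delta b_i=\delta q_{0i}$ and

$$\begin{gathered}\delta p=i\omega\,\delta\gamma,\qquad\delta y=2i\omega\,\delta\varphi,\\ \delta z_1=-\omega^2\delta\gamma,\qquad\delta z_2=-2\omega^2\delta\varphi,\qquad\delta\alpha=i\omega\,\delta b-\tfrac i2\xi\,\delta q_{00}.\end{gathered}\tag{5.8}$$

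The symbol of the first of eqs.(5.3) is $\hat\xi^j(\delta z_1)_{ij}=0$, which these waves satisfy. Let $M(\omega)$ be the $7\times7$ matrix by which the symbols of the other two equations act on them.

*Reduction to Section 4.* The term $\sigma_3(\tilde{\mathcal S})$ lies in the kernel of the symbol of $\mathsf T$. The other two terms of $\mathcal W\tilde{\mathcal S}$ lie along independent directions orthogonal to that kernel. Replacing $\hat D_i\hat D_j$ by $D_iD_j$ only adds a combination of the rows $\sigma_3(\tilde{\mathcal S})$. So the rows of $M$ are equivalent, independently of $\omega$, to those of eq.(4.2).

For the columns, subtract from the perturbation $(\delta g,0)$ of $(g,\chi)$ the Lie derivative along $Y=\delta\varphi\,\nabla t$. This changes the variation of any tensor built from $(g,\chi)$ by its Lie derivative, which is only of first order in $\delta\varphi$. The principal symbols are therefore unaffected. The new perturbation is

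$$h_{\mu\nu}=\delta q_{\mu\nu}-2\chi_{;\mu\nu}\,\delta\varphi,\qquad\delta\chi=\Pi^2\delta\varphi,\qquad\text{with}\quad\Omega=\frac{\omega-\beta^i\xi_i}{N}.\tag{5.9}$$

The resulting map from the amplitudes (5.7) to $(\tau,V,\Phi,\Psi,\delta\chi)$ is polynomial in $\omega$. An element of its kernel has $\delta\varphi=0$ and $\delta q_{\mu\nu}=\zeta_{(\mu}Y_{\nu)}$ for some $Y$. The condition in eq.(5.7) then forces first $Y_i=0$, and next $Y_0=0$. The determinant of the map thus has no complex zero, and is constant in $\omega$. Hence $\det M$ is a non-zero multiple of the polynomial (4.9), and the kernels of $M$ have the dimensions found in Section 4.

*Ellipticity.* By eq.(5.8), the four columns of $M$ belonging to $\delta\gamma$ and $\delta\varphi$ have degree at most two in $\omega$. The two belonging to $\delta b$ have degree at most one, and the one belonging to $\delta q_{00}$ has degree zero. These degrees add up to ten.

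Up to non-zero factors, the leading coefficients of the columns form the symbol of $\mathcal K_z$ restricted to $\hat\xi^j(\delta z_1)_{ij}=0$. Its determinant is therefore a non-zero multiple of the coefficient of $\omega^{10}$ in $\det M$, which does not vanish by (A1). So the square system $\mathcal K_z$ is elliptic at the initial state $u_0$.

*Invertibility.* Up to terms independent of $z$,

$$z_1=2\dot{\mathsf k}+2D_{(i}\alpha_{j)},\qquad z_2=-2N\dot N+2\beta^i\alpha_i .$$

Since $\mathsf G$ is invertible, $z\mapsto(\dot{\mathsf k},\dot N,\mathrm{div}\,z_1-\alpha)$ is an affine bijection of smooth fields. Since $\mathcal W$ is invertible too, $\mathcal K_z$ is bijective on smooth fields exactly when $\mathbb H$ is. By (A2) and ellipticity, $\mathcal K_z(t_0,u_0)$ is an isomorphism of every Sobolev space.

Fix a large integer $s_0$. For $t$ near $t_0$ and $u$ in a small $H^{s_0}$ ball about $u_0$, the operator $\mathcal K_z$ stays elliptic, and its inverse is uniformly bounded on $H^r$ for $0\le r\le s_0$. So $\mathcal K=0$ has a unique solution $z(t,u)$, which depends smoothly on $(t,u)$. By elliptic regularity, it is a smooth field whenever $u$ is.

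Conditions (A1) and (A3) persist in a small ball, by compactness of the unit cotangent bundle. Condition (A2) persists by the equivalence just noted. This proves the openness asserted in the theorem.

*Hyperbolicity.* The space $\mathcal X$ is the kernel of a fixed operator with surjective symbol, so its orthogonal projector $\mathsf P$ is pseudodifferential of order zero. Define

$$F(t,u)=\mathsf L\big(\mathsf Pu,\,z(t,\mathsf Pu)\big)\in\mathcal X,\tag{5.10}$$

on a small $H^{s_0}$ ball $\mathcal O$ about $u_0$. For data in $\mathcal X$, eq.(5.6) is equivalent to $\dot u=F(t,u)$. As $z_u=-\mathcal K_z^{-1}\mathcal K_u$, the derivative $F'$ at a smooth $u$ is a classical operator of order one. Call its principal symbol $iA$.

The fibre is the direct sum of three smooth subbundles, each invariant under $A$.

1. The kernel of the symbol of $\mathsf P$. Here $A=0$.
2. The amplitudes $\delta\gamma_{ij}=\xi_{(i}Y_{j)}$, with all other components zero. These are pure gauge waves with $\omega=0$. They solve the symbol equations with $\delta z=0$, so again $A=0$.
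3. The amplitudes for which $\delta\gamma$, $\delta p$ and $\delta b$ are transverse to $\hat\xi$. This subbundle has dimension $3+3+2+1+1=10$. It is invariant because $\dot\gamma=p$ and $F$ takes values in $\mathcal X$.

On the third subbundle, eq.(5.8) turns each element of $\ker M(\omega)$ into an eigenvector of $A$ with eigenvalue $\omega$. This map is injective: if $\delta u=0$, then $\delta z=0$ by ellipticity, and so $\delta q_{00}=0$.

Now choose $v>1$ larger than $|\Omega|/k$ for all roots of $\mathcal D$ on the initial slice. By (A3), and for $\mathcal O$ small, the polynomial (4.9) has seven distinct real roots. The roots $0,\pm k$ give at least two eigenvectors each, and the other four at least one each. These already make up ten, so they form a basis, and the multiplicities are constant. The seven spectral projectors are therefore smooth.

Let $\mathsf p_j$ run over these projectors and the projectors on the first two subbundles. Then $\mathsf s=\sum_j\mathsf p_j^\dagger\mathsf p_j$ is smooth, positive and of degree zero in $\xi$, and $\mathsf sA$ is Hermitian. This holds throughout $\mathcal O$, whether or not $u$ satisfies the constraints.

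### 5.4 Energy estimates

The symbols of $\mathcal K_u$ and $\mathcal K_z$, and hence $A$ and $\mathsf s$, are smooth functions of finitely many derivatives of the fields. The composition, adjoint and Gårding estimates of the pseudodifferential calculus need only finitely many symbol seminorms [15]. The same is true of the estimates for $\mathcal K_z^{-1}$. Indeed, if $Q$ has the inverse principal symbol, then

$$\mathcal K_z^{-1}=Q+\mathcal K_z^{-1}(1-\mathcal K_zQ),$$

and the last term maps $L^2$ to $H^1$ uniformly.

For $s_0$ large, we thus obtain a self-adjoint operator $\mathsf R(t,u)$, with principal symbol $\mathsf s$, such that on $L^2$,

$$C^{-1}\le\mathsf R\le C,\qquad\|\mathsf RF'+F'^*\mathsf R\|\le C,\qquad\Big\|\frac{d\mathsf R}{dt}\Big\|\le C(1+\|\dot u\|_{s_0-1}),\tag{5.11}$$

uniformly for smooth $u\in\mathcal O$.

Let $\partial^I$ be a product of $|I|$ covariant derivatives along a fixed finite spanning family of vector fields. Commuting one such derivative with a fixed pseudodifferential operator does not raise the order of that operator. For $|I|\le s$ and $s>s_0$, differentiating $\mathcal K=0$ therefore gives

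$$\mathcal K_u\partial^Iu+\mathcal K_z\partial^Iz=r_I,\qquad\|r_I\|_1\le C_s\big(\|(u,z)\|_{s-1}\big)\big(1+\|(u,z)\|_s\big).\tag{5.12}$$

To obtain the bound, note that each term of $r_I$ is multilinear in derivatives $\partial^J(u,z)$ with $|J|<|I|$, and at most one factor has $|J|>s/2$. We estimate the highest factor in $H^1$, and the others by Sobolev embedding.

When $|I|\leq s-1$, the same argument bounds $\|r_I\|_1$ in terms of $\|(u,z)\|_{s-1}$ alone. Inverting $\mathcal K_z$ on $H^1$, and using induction on $s$, gives $\|z\|_s\le C_s(\|u\|_{s-1})(1+\|u\|_s)$. Eq.(5.12) then yields

$$\|\partial^IF-F'\partial^Iu\|_0+\|F\|_{s-1}\le C_s(\|u\|_{s-1})(1+\|u\|_s),\qquad|I|\le s.\tag{5.13}$$

*Existence.* Let $J_\epsilon=e^{\epsilon\hat\Delta}$. The equation $\dot u=J_\epsilon F(t,J_\epsilon u)$ is an ordinary differential equation in $H^{s_0}$, and has smooth solutions for smooth data. Define

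$$\mathsf E_s=\sum_{|I|\le s}\big\langle\mathsf R(t,J_\epsilon u)\,\partial^Iu,\ \partial^Iu\big\rangle,$$

which is equivalent to $\|u\|_s^2$. The commutators $[\partial^I,J_\epsilon]$ and $[\mathsf R,J_\epsilon]$ have orders $|I|-1$ and $-1$, uniformly in $\epsilon$. By eq.(5.13), the only top-order terms in $\dot{\mathsf E}_s$ are $2\,\mathrm{Re}\langle\mathsf RF'J_\epsilon\partial^Iu,J_\epsilon\partial^Iu\rangle$, and these are controlled by eq.(5.11). Hence,

$$|\dot{\mathsf E}_s|\le C_s(\|u\|_{s-1})\,(1+\mathsf E_s),\qquad s>s_0,\tag{5.14}$$

independently of $\epsilon$.

For $s=s_0+1$ the constant is uniform on $\mathcal O$. This bounds $\|\dot u\|_{s_0}$, so for small $\epsilon$ both $u$ and $J_\epsilon u$ stay in $\mathcal O$ for a time $T$ independent of $\epsilon$. The same $T$ serves for all data close to $u_0$ in $H^{s_0+1}$. By induction on $s$, eq.(5.14) bounds every higher norm on this interval. By the Arzelà-Ascoli theorem, a subsequence converges as $\epsilon\to0$ to a solution of $\dot u=F(t,u)$. It obeys the same bounds, and the equation makes it smooth in $t$ as well.

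*Uniqueness and continuity.* Let $u_1,u_2$ be solutions in $\mathcal O$ that are bounded in $H^{2s_0}$, with $u_2$ smooth, and put $e=u_1-u_2$. Taylor's formula and interpolation give

$$\|\dot e-F'(u_2)e\|_0\le C\|e\|_{s_0}^2\le C\|e\|_{2s_0}\|e\|_0 .$$

Using eq.(5.11) at $u_2$ and Gronwall's inequality,

$$\|e(t)\|_0\le C\|e(t_0)\|_0.\tag{5.15}$$

This proves uniqueness for the reduced system. Interpolating between eq.(5.15) and the higher bounds proves continuous dependence in $C^\infty$.

### 5.5 Constraints and geometric uniqueness

The metric built from $u(t)$ satisfies $\mathcal S^{ij}=v^2\rho\gamma^{ij}$ and $\mathcal E_\chi=0$. Eqs.(3.8) then express

$$\mathcal L_n\rho+D^im_i\qquad\text{and}\qquad\mathcal L_nm_i+v^2D_i\rho$$

linearly in $\rho$ and $m$, without derivatives. The energy $\int(v^2\rho^2+m^im_i)\sqrt\gamma\,d^3x$ therefore obeys a homogeneous Gronwall inequality. It vanishes initially, and so at all times. Thus all the field equations hold, which proves (i) and (iii).

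For (ii), take another smooth solution with the same data. Using $t=\chi$ and the normal flow, write it near $\Sigma$ with zero shift and spatial metric $\gamma'(t)$. Pull it back by $(t,x)\mapsto(t,f_t(x))$, with $f_{t_0}=\mathrm{id}$. Then

$$\gamma=f^*\gamma',\qquad\beta_i=\gamma'_{ab}(t,f)\,\dot f^a\partial_if^b .$$

Eq.(5.1) becomes a linear second-order equation for $\dot f$, whose coefficients are smooth functions of $t$, $f$, $\partial f$ and $\partial^2f$. Its operator, from $H^r$ to $H^{r-2}$, depends smoothly on $f\in H^r$. Initially it is $\mathsf G$, up to sign and the lowering of an index, and is therefore invertible.

So the gauge condition is an ordinary differential equation on the Hilbert manifold of $H^r$ diffeomorphisms, and has a local solution. For large $r$, the pulled-back metric gives an $H^{2s_0}$ solution of eq.(5.6) with initial state $u_0$, the additive constant in $\varphi$ being fixed by eq.(5.2). By eq.(5.15), it equals the solution constructed above. The map is then an isometry between smooth metrics, and hence is smooth. This completes the proof of Theorem 1. ∎

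The proof did not use the particular form of $P$, nor the value of $\eta$. Theorem 1 therefore holds for the action (3.2) with any smooth $P(\chi,X)$ and any constant $\eta$. This includes CS gravity coupled to a k-essence scalar.

## 6. Admissible data in the presence of torsion

By eq.(4.10), no data for the action (3.1) are admissible when $a_T=0$. Any non-zero torsion changes this.

**Theorem 2.** *Let $a_1>0$ and $a_T\mathrm H\neq0$, with $a_2$ arbitrary. Then there are admissible, spatially flat Friedmann data on a three-torus, and Theorem 1 applies to all data sets near them. Moreover, every smooth metric sufficiently close to the flat one is the metric of an admissible data set.*

*Proof.* Take $K_{ij}=\Theta\gamma_{ij}$, so that $B_{ij}=0$. By eqs.(3.6) and (3.7), the constraints reduce to

$$(1-\varpi)\Theta=\text{constant on }\Sigma,\qquad6(1-3\varpi)\Theta^2+(1-\varpi)R_\gamma=Z\Pi^2+U-3\varsigma\Pi^4.\tag{6.1}$$

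First let $\gamma$ be flat, and let $\Theta$ and $\Pi$ be constant. A prime will now denote the proper time derivative. Varying the scale factor in eq.(3.6), and using eq.(6.1), gives

$$(1-\varpi)\Theta'-\Theta\varpi'=-3\varpi\Theta^2-\tfrac12\Pi^2(Z-2\varsigma\Pi^2),\qquad\varpi'=\eta\Pi\Pi'.\tag{6.2}$$

In eq.(4.7) we now have $\vartheta=-\eta\Theta\Pi/(1-\varpi)$. Therefore $\mathcal D=\mathcal D_2\Omega^2-\mathcal D_0k^2$, with

$$\begin{aligned}\mathcal D_2&=Z-6\varsigma\Pi^2+3\eta\Theta^2\,\frac{1+3\varpi}{1-\varpi},\\ \mathcal D_0&=Z-2\varsigma\Pi^2+\eta(2\Theta'+3\Theta^2)+\frac{4\eta\Theta\varpi'}{1-\varpi}+\frac{4\eta\varpi(1-3\varpi)\Theta^2}{(1-\varpi)^2}.\end{aligned}\tag{6.3}$$

As a check, eq.(6.2) turns $\mathcal D_0/\mathcal D_2$ into the known squared sound speed [18] of the Horndeski part of eq.(3.2).

Fix any $\mu>0$, set $\Pi^2=\mu^2\chi$, and let $\chi=t_0$ be small. Then $\varpi=O(\chi)$, and eq.(6.1) has a solution with $\Theta^2=Z_0\mu^2/6+O(\chi)$. The time derivative of the second of eqs.(6.1) has the form

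$$\big(2Z+O(1)\big)\Pi\Pi'=O(1)\,\Theta'+O(\chi^{-1/2}).$$

Together with eq.(6.2), this gives $\varpi'=O(\chi^{1/2})$ and $\Theta'=-\frac12Z_0\mu^2+O(\chi^{1/2})$. Hence $\mathcal D_2=Z_0/\chi+O(1)$, and

$$c_s^2\equiv\frac{\mathcal D_0}{\mathcal D_2}=1-\eta\mu^2\chi+O(\chi^{3/2}),\qquad\eta=\frac{64\pi\,a_T\mathrm H}{m_{Pl}^2}.\tag{6.4}$$

As $\eta\neq0$, conditions (A1) and (A3) hold for all sufficiently small $t_0$.

For (A2), the operator $\mathbb H$ splits into two blocks. The first acts on $\delta N$ and the trace of $\delta\mathsf k$. It is the algebraic Hessian, in the variables $\theta=N\Theta$ and $N$, of

$$-6\theta^2\Big(\frac1N-\frac{\eta}{2N^3}\Big)+\frac ZN-NU-\frac{\varsigma}{N^3}.$$

Its determinant is $-24\Pi^4(1-\varpi)\mathcal D_2\ne0$.

The second block acts on trace-free $\delta\mathsf k$. By eq.(3.7), it is a non-zero multiple of $1-\varpi+\lambda\Pi\,\mathrm{curl}$. On a Fourier mode, curl has the eigenvalues $0$, $\pm k/2$ and $\pm k$. This block is therefore bijective on smooth fields exactly when the torus has no wave vector of length $k_*$ or $2k_*$, where

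$$k_*=\frac{\chi\,|1-\varpi|}{2|\ell|\,\Pi}.\tag{6.5}$$

For a torus of given shape, this excludes only a discrete set of sizes. For every other size the Friedmann data are admissible.

Finally, let $\gamma$ be any metric near the flat one, and keep the constant in eq.(6.1) fixed. At each point, eqs.(6.1) are two algebraic equations for $(\theta,N)$. Their Jacobian at $R_\gamma=0$ is the first block above, up to non-zero factors. The implicit function theorem gives smooth $\Theta$ and $N$ near their Friedmann values. These data are admissible by openness. ∎

## 7. Conclusions

The two structures generated by the geometrodynamical four-form turn out to be dynamically linked. When the torsion is kept in the CS term, it shifts the speed of the scalar mode by an amount proportional, at leading order, to $a_T\mathrm H$. The tensor characteristics remain null. Once the cones are separate, the third-order equations reduce, for admissible data, to an elliptic system coupled to a strongly hyperbolic one.

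This replaces the weak monochromatic waves of [1] by solutions of the full nonlinear theory with torsion. By Theorem 2, the initial metric may contain any small smooth superposition of wavelengths, directions and polarizations. By eq.(5.11), the growth rate of perturbations of these solutions is bounded independently of their frequency.

The result has definite limits. It is local in time, and concerns vacuum space-times in which $\chi$ has closed spacelike level surfaces. The wave number $k_*$ is the familiar threshold beyond which one circular polarization carries negative kinetic energy [19]. That feature is still present, and the theorem does not continue a solution through a time at which a mode crosses $k_*$ or $2k_*$. Since the elliptic equations act along a whole slice, we do not claim a finite domain of dependence. Nor does the theorem cover $a_T=0$, or give estimates uniform in that limit.

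## References

[1] P. Das Gupta, *Torsion and Chern-Simons gravity in 4D space-times from a Geometrodynamical four-form*, arXiv preprint (April 2024).

[2] R. Jackiw and S.-Y. Pi, Phys. Rev. D **68**, 104012 (2003).

[3] S. Alexander and N. Yunes, Phys. Rep. **480**, 1 (2009), arXiv:0907.2562.

[4] T. Delsate, D. Hilditch and H. Witek, *The initial value formulation of dynamical Chern-Simons gravity*, arXiv:1407.6727.

[5] M. Crisostomi, K. Noui, C. Charmousis and D. Langlois, *Beyond Lovelock gravity: higher derivative metric theories*, arXiv:1710.04531.

[6] T. Kobayashi, *Geometric optics for gravitational waves in dynamical Chern-Simons gravity: amplitude birefringence and tensor-scalar mixing on general backgrounds*, arXiv:2611.22469.

[7] M. Okounkova, M. A. Scheel and S. A. Teukolsky, *Evolving metric perturbations in dynamical Chern-Simons gravity*, arXiv:1811.10713.

[8] J. Cayuso, N. Ortiz and L. Lehner, Phys. Rev. D **96**, 084043 (2017), arXiv:1706.07421.

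[9] P. Figueras, A. Held and Á. D. Kovács, *Well-posed initial value formulation of general effective field theories of gravity*, arXiv:2407.08775.

[10] L. Aresté Saló, M. Corman, P. Figueras, Á. D. Kovács and S. Yao, *Black hole binary mergers in dynamical Chern-Simons gravity with regularisation*, arXiv:2611.24420.

[11] Á. D. Kovács and H. S. Reall, Phys. Rev. D **101**, 124003 (2020), arXiv:2003.08398.

[12] L. Andersson and V. Moncrief, *Elliptic-hyperbolic systems and the Einstein equations*, arXiv:gr-qc/0110111.

[13] S. Frittelli, Phys. Rev. D **55**, 5992 (1997).

[14] S. Alinhac, Commun. Partial Differ. Equ. **14**, 173 (1989).

[15] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE* (Birkhäuser, 1991).

[16] Yu. N. Obukhov, E. W. Mielke, J. Budczies and F. W. Hehl, *On the chiral anomaly in non-Riemannian spacetimes*, arXiv:gr-qc/9702011.

[17] G. W. Horndeski, Int. J. Theor. Phys. **10**, 363 (1974).

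[18] T. Kobayashi, M. Yamaguchi and J. Yokoyama, Prog. Theor. Phys. **126**, 511 (2011).

[19] S. Dyda, É. É. Flanagan and M. Kamionkowski, *Vacuum instability in Chern-Simons gravity*, arXiv:1208.4871.
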